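\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
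\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Scalar curvature domination on spheres of dimension $4k+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C21, 53C27, 57R42, 58J30}
\keywords{scalar curvature, Goette--Semmelmann theorem, spectral flow, sphere eversion, wrinkled maps}

\begin{abstract}
We show that if $n\equiv3\pmod4$, then for every constant $A$ the sphere $S^n$ carries Riemannian metrics $g\ge g_0$ with $\Sc_g>A\,|\Rm_{g_0}|$ everywhere. In all other dimensions the index argument of Goette and Semmelmann excludes such pairs for large $A$. This determines the spheres on which their estimate holds for arbitrary metrics. As an application, we obtain metrics on $S^{4k+3}$ for which every family of connections with curvature bounded by a given multiple of the Riemann tensor has zero spectral flow. We also construct metrics on $S^3$ with a foliation by two-spheres of arbitrarily small total curvature. The curvature of our metrics changes sign, and the corresponding question for non-negative curvature operator remains open.
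\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By a theorem of Llarull \cite{Llarull}, the round sphere cannot be enlarged while its scalar curvature increases everywhere. Goette and Semmelmann \cite{GS} proved the same for every metric with non-negative curvature operator on a closed manifold with non-zero Euler characteristic. They also treated a class of manifolds of dimension $4k+1$, using a mod~2 index. Neither argument applies to $S^{4k+3}$, and Gromov \cite[\S4]{Dozen} pointed out how little was known about odd spheres. Since then, spectral flow and the families index have been used to treat convex hypersurfaces of Euclidean space and their products \cite{LSW,BZ,LZ,FSS}, and compact symmetric spaces have been treated in \cite{Symm}. Frenck, Schick and Sch\"onlinner \cite[\S2]{FSS} single out the remaining difficulty: for a general metric on an odd sphere, no cycle for odd $K$-theory is known whose curvature is controlled by that of the metric.

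When $n\not\equiv3\pmod 4$, the Levi-Civita connection of \emph{any} metric on $S^n$ provides the necessary index, and positivity of the curvature is used only to make the constant sharp. It is therefore natural to ask for a construction in dimension $4k+3$ that also works for all metrics. The purpose of this paper is to show that there is none, and that the estimate which it would prove is false by an unbounded factor.

\subsection{The estimate without a sign condition}\label{SS:Iestimate}
Let $M$ be a closed oriented $n$-manifold. Suppose that $\chi(M)\neq0$, or that $n\equiv1\pmod4$ and the Kervaire semi-characteristic of $M$ is non-zero. The argument of \cite{GS} shows that any two metrics $g\ge g_0$ on $M$ satisfy
\begin{equation}\label{E:Iestimate}
	\Sc_g(x)\ \le\ A\,|\Rm_{g_0}|(x)\qquad\text{at some point } x\in M,
\end{equation}
with $A=n^2/2$, see Proposition~\ref{P:index}. If the curvature operator of $g_0$ is non-negative, then $|\Rm_{g_0}|$ and $\Sc_{g_0}$ are comparable. In that case \eqref{E:Iestimate} is the Goette--Semmelmann inequality up to a dimensional constant.

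\subsection{Fibre bundles and spheres}\label{SS:Ibundles}
Let $M\to B$ be a fibre bundle with fibres of dimension at least $3$. Assume that
\begin{enumerate}
\item the vertical tangent bundle is pulled back from $B$;
\item the fibres carry a smooth family of metrics of positive scalar curvature.
\end{enumerate}
Our main result (Theorem~\ref{T:main}) is that \eqref{E:Iestimate} fails on $M$ for every constant $A$. The quaternionic Hopf fibration satisfies both assumptions. Hence (Theorem~\ref{T:spheres}), for $n\ge2$,
\[
	\text{\eqref{E:Iestimate} holds on $S^n$ with some constant $A$}
	\quad\Longleftrightarrow\quad n\not\equiv3\pmod4 .
\]

\subsection{Families of Dirac operators}\label{SS:Ifamilies}
For a convex hypersurface, Li, Su and Wang \cite{LSW} use a path of connections with non-zero spectral flow whose curvature is bounded pointwise by the Riemann tensor. Corollary~\ref{C:families} shows that, for suitable metrics on $S^{4k+3}$, no such path exists. This remains so if one allows bundles of any rank, any compact parameter space, and any prescribed loss in the constant.

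\subsection{Foliations of the three-sphere}\label{SS:Ifoliation}
The mechanism is easiest to see in dimension three. We prove (Theorem~\ref{T:foliation}) that for every $\eps>0$ there are a metric on $S^3$ and a foliation of the complement of two points by two-spheres $\Sigma_\tau$ such that
\[
	\int_{\Sigma_\tau}|\Rm|\,dA\ <\ \eps\qquad\text{for all }\tau .
\]
The metric is assembled from thin flat collars of the immersed spheres in Smale's eversion \cite{Smale}. Consecutive collars do not fit together exactly. We concentrate the resulting curvature in small boxes and let the leaves pass these boxes one at a time.

In the general case the eversion is replaced by the wrinkling theorem of Eliashberg and Mishachev \cite{EMw} and the Smale--Hirsch theorem \cite{Hirsch}. Interpolation between local solutions along a family of slices is a familiar device from holonomic approximation \cite{EM}. The larger metric $g$ has long necks, as in the work of Gromov and Lawson \cite{GL}.

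\subsection{What remains open}\label{SS:Iopen}
The question in \cite{FSS} is posed for metrics with non-negative curvature operator. We do \emph{not} decide whether all such metrics on $S^{4k+3}$ are extremal: we settle only the version without a sign condition. Our results show that, in contrast with all other dimensions, a proof of extremality has to use the sign of the curvature even to obtain \eqref{E:Iestimate} with some constant.

\section{The main result}\label{S:main}

In this section we fix the notation and state the main theorem, which is proved in Section~\ref{S:proof}.

\subsection{Curvature}\label{SS:curvature}
All manifolds, maps and metrics are smooth. For a Riemannian metric $h$ we write $\Sc_h$ for the scalar curvature and $\Rm_h$ for the curvature tensor. We set $|\Rm_h|^2=\sum R_{ijkl}^2$, where $R_{ijkl}$ are the components in an $h$-orthonormal frame. The inequality $g\ge g_0$ is understood in the sense of quadratic forms.

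\begin{definition}\label{D:flexible}
A closed manifold $M$ is \emph{flexible} if for every $A>0$ there are Riemannian metrics $g\ge g_0$ on $M$ such that
\begin{equation}\label{E:domination}
	\Sc_g\ >\ A\,|\Rm_{g_0}|\qquad\text{at every point of }M .
\end{equation}
\end{definition}

\subsection{Fibre bundles}\label{SS:bundles}
Let $\pi:M\to B$ be a fibre bundle, where $M$ and $B$ are closed and the fibres $M_b$ are connected of dimension $m\ge3$. The base may be a point. Let $V=\ker d\pi$. A \emph{fibre metric} is a Euclidean metric on $V$, that is, a smooth family of Riemannian metrics on the fibres. The curvature of a fibre metric always means the intrinsic curvature of the fibres.

\begin{assumption}\label{A:1}
There is a vector bundle $E\to B$ with $V\cong\pi^*E$.
\end{assumption}

\begin{assumption}\label{A:2}
There is a fibre metric $\hat g$ with $\Sc_{\hat g}>0$.
\end{assumption}

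\begin{theorem}\label{T:main}
If $\pi:M\to B$ satisfies Assumptions~\ref{A:1} and~\ref{A:2}, then $M$ is flexible.
\end{theorem}

\begin{remark}\label{R:notcollapse}
Shrinking the fibres of $g$ makes $\Sc_g$ large. But the condition $g\ge g_0$ then forces the fibres of $g_0$ to shrink too, so this alone does not give \eqref{E:domination}. Almost all of the proof takes place inside the fibres.
\end{remark}

\begin{corollary}\label{C:examples}
The following closed connected manifolds are flexible:
\begin{enumerate}
\item parallelizable manifolds of dimension at least $3$ that admit a metric of positive scalar curvature;
\item manifolds with a free action of a compact connected non-abelian Lie group.
\end{enumerate}
In particular, a closed connected orientable $3$-manifold is flexible if and only if it admits a metric of positive scalar curvature.
\end{corollary}

\begin{proof}
For (1) take $B$ to be a point. For (2) take the projection onto the orbit space. Its vertical bundle is trivial, and a bi-invariant metric on the group gives $\hat g$. For the last assertion, orientable $3$-manifolds are parallelizable, and \eqref{E:domination} implies $\Sc_g>0$.
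\end{proof}

\section{Spheres and families of Dirac operators}\label{S:spheres}

We now compare Theorem~\ref{T:main} with the known index obstructions.

\subsection{The index obstruction}\label{SS:index}
The Kervaire semi-characteristic of a closed oriented manifold of dimension $4k+1$ is the sum of its even Betti numbers modulo~$2$. The next proposition is the argument of \cite[\S2]{GS} with the sharp curvature estimate replaced by a crude one. We include the proof for completeness.

\begin{proposition}\label{P:index}
Let $M$ be a closed oriented $n$-manifold. Suppose that $\chi(M)\ne0$, or that $n\equiv1\pmod4$ and the Kervaire semi-characteristic is non-zero. If $g\ge g_0$, then $\Sc_g\le\frac{n^2}{2}|\Rm_{g_0}|$ at some point.
\end{proposition}

\begin{proof}
Let $\CL=\CL^0\oplus\CL^1$ be the real Clifford bundle of $(M,g_0)$. Let $I:(TM,g)\to(TM,g_0)$ be the isometry that is positive and self-adjoint for $g_0$. The connections $I\nabla^gI^{-1}$ and $\nabla^{g_0}$ differ by a one-form with skew-symmetric values. Let $\beta$ be its lift to the elements of degree two of $\CL$. The connection $\nabla\psi=\nabla^{g_0}\psi+\beta\psi$ and left multiplication by $I(X)$ make $\CL$ a Dirac bundle over $(M,g)$. Locally, its complexification is a sum of copies of the tensor product of the spinor bundles of $g$ and $g_0$. Let $\DD_g$ be its Dirac operator. Then $\DD_{g_0}=d+d^*$, see \cite[\S II.5]{LM}.

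Deform $g$ linearly to $g_0$. We find that $\DD_g$, acting from $\CL^0$ to $\CL^1$, has index $\chi(M)$. If $n\equiv1\pmod4$, the volume element $\omega\in\CL^1$ is central and $\omega^2=-1$. Thus $\omega\DD_g$ is a real skew-adjoint elliptic operator on $\CL^0$. The parity of the dimension of its kernel is a homotopy invariant \cite{AS}, so it equals the semi-characteristic. In both cases $\ker\DD_g\ne0$.

Choose a $g_0$-orthonormal basis $e_i$ such that the vectors $\lambda_ie_i$ are $g$-orthonormal, where $0<\lambda_i\le1$. The Lichnerowicz formula reads $\DD_g^2=\nabla^*\nabla+\frac14\Sc_g+\mathcal R$, where, up to a sign convention,
\[
	\mathcal R\psi\ =\ \frac12\sum_{i<j,\ k<l}\lambda_i\lambda_j\,R_{ijkl}\;e_ie_j\,\psi\,e_ke_l
\]
and $R_{ijkl}$ are the components of $\Rm_{g_0}$. Hence $\|\mathcal R\|\le\frac18\sum_{i,j,k,l}|R_{ijkl}|\le\frac{n^2}8|\Rm_{g_0}|$. If $\Sc_g>\frac{n^2}2|\Rm_{g_0}|$ held everywhere, $\DD_g$ would be injective.
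\end{proof}

\begin{theorem}\label{T:spheres}
For $n\ge2$, the sphere $S^n$ is flexible if and only if $n\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Even spheres have Euler characteristic $2$, and $S^{4k+1}$ has semi-characteristic $1$. These are not flexible by Proposition~\ref{P:index}. The group of unit quaternions acts freely on $S^{4k+3}$, so Corollary~\ref{C:examples} applies.
\end{proof}

\subsection{Families of connections}\label{SS:families}
Let $n$ be odd and let $X$ be a compact space. A continuous family $(F_x,\nabla^x)_{x\in X}$ of Hermitian bundles with connections on $S^n$ defines a family of self-adjoint twisted Dirac operators. Its index lies in $K^1(X)$ and does not depend on the metric on $S^n$. For $X=S^1$ the index is the spectral flow. We say that the family is \emph{$A$-controlled by $g_0$} if its curvature satisfies the pointwise bound
\[
	\|R^{\nabla^x}(v,w)\|\ \le\ A\,|\Rm_{g_0}|
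\]
for all $x\in X$ and all $g_0$-unit vectors $v,w$. For instance, the loop used in \cite{LSW} for a convex hypersurface is $A$-controlled by the induced metric, with $A$ depending only on $n$, and it has non-zero spectral flow.

\begin{corollary}\label{C:families}
Let $n\equiv3\pmod4$ and $A>0$. There is a metric $g_0$ on $S^n$ such that every family that is $A$-controlled by $g_0$ has index zero.
\end{corollary}

\begin{proof}
Choose $g\ge g_0$ with $\Sc_g>2n(n-1)A\,|\Rm_{g_0}|$, and form the Dirac operators with the metric $g$. A $g$-unit vector has $g_0$-length at most $1$. The twisting term in the Lichnerowicz formula therefore has norm at most $\frac{n(n-1)}2A\,|\Rm_{g_0}|<\frac14\Sc_g$. So every operator in the family is invertible.
\end{proof}

\section{Patching flat metrics and a foliation of the three-sphere}\label{S:patching}

This section contains the local construction on which Theorem~\ref{T:main} rests, together with its simplest application.

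\subsection{Families of flat collars}\label{SS:collars}
Let $\Sigma\subset\RR^{d+1}$ be the unit sphere, $d\ge2$. We write points of $\Sigma\times\RR$ as $(\theta,t)$. The round metric of $\Sigma$ is $d\theta^2$ and its measure is $d\theta$. Fix an exponent
\begin{equation}\label{E:p}
	\frac d2\ <\ p\ <\ \frac{d+1}2 .
\end{equation}
Let $D$ be a closed disc of any dimension, possibly a point, and put $P=D\times[0,1]$. A \emph{family of flat collars} is a smooth family of flat metrics $h_{b,s}$, $(b,s)\in P$, where $h_{b,s}$ is defined on $\Sigma\times(s-\vartheta,s+\vartheta)$ for a fixed $\vartheta>0$. Metrics with different values of $s$ need not agree where both are defined.

\begin{lemma}\label{L:thicken}
Let $\iota_{b,s}:\Sigma\to\RR^{d+1}$, $(b,s)\in P$, be a smooth family of immersions. Let $\phi_b(\theta,t)\in\RR^{d+1}$ be a smooth map, defined for $(b,t)$ in a neighbourhood of $\p P$ in $D\times\RR$. Suppose that each $\phi_b$ is an immersion, that all their Jacobians have the same sign, and that $\iota_{b,s}=\phi_b(\cdot,s)$ for $(b,s)$ near $\p P$. Then there is a family of flat collars such that, for $(b,s)$ near $\p P$, the metric $h_{b,s}$ is the pull-back of the Euclidean metric by $\phi_b$.
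\end{lemma}

\begin{proof}
Let $\xi:P\to[0,1]$ equal $1$ near $\p P$ and be supported where $\iota_{b,s}=\phi_b(\cdot,s)$. Let $n_{b,s}$ be the unit normal of $\iota_{b,s}$ for which $(d\iota_{b,s},n_{b,s})$ has the same orientation as the maps $d\phi_b$. Then $\nu_{b,s}=(1-\xi)\,n_{b,s}+\xi\,\p_t\phi_b(\cdot,s)$ is transverse to $\iota_{b,s}$. Set
\[
	j_{b,s}(\theta,t)=\iota_{b,s}(\theta)+(t-s)\nu_{b,s}(\theta)
	+\xi(b,s)\big[\phi_b(\theta,t)-\phi_b(\theta,s)-(t-s)\p_t\phi_b(\theta,s)\big].
\]
At $t=s$ the differential of $j_{b,s}$ is $(d\iota_{b,s},\nu_{b,s})$. So $j_{b,s}$ is an immersion for $|t-s|<\vartheta$ if $\vartheta$ is small. It equals $\phi_b$ where $\xi=1$. Let $h_{b,s}$ be the metric induced by $j_{b,s}$.
\end{proof}

\begin{proposition}\label{P:patch}
Let $h_{b,s}$ be a family of flat collars. There is a constant $C_0$ such that for every $\eps>0$ there are a smooth family of metrics $G_b$, $b\in D$, on $\Sigma\times[0,1]$ and a smooth function $U:\Sigma\times\RR\to\RR$ with the following properties.
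\begin{enumerate}
\item $G_b=h_{b,0}$ near $\Sigma\times\{0\}$ and $G_b=h_{b,1}$ near $\Sigma\times\{1\}$. If for some $b$ all the $h_{b,s}$ are restrictions of one metric, then $G_b$ is that metric.
\item $G_b\le C_0\,(d\theta^2+dt^2)$.
\item $\p_\tau U(\theta,\tau)>0$, $|d_\theta U|\le1$, and $U(\theta,\tau)=\tau$ for $\tau\notin[-\frac12,\frac32]$.
\item Extend $|\Rm_{G_b}|$ by zero to $\Sigma\times\RR$. Then for all $b\in D$ and $\tau\in\RR$,
\[
	\int_\Sigma|\Rm_{G_b}|^p\big(\theta,U(\theta,\tau)\big)\,d\theta\ \le\ \eps^p .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E:p} we can fix $\kappa$ with
\begin{equation}\label{E:kappa}
	1\ <\ 2-\frac1p\ <\ \kappa\ <\ \frac dp\ <\ 2 .
\end{equation}
Let $N$ be a large integer, $\delta=1/N$ and $r=\delta^{1/\kappa}$. Thus $r^2\ll\delta\ll r$. In this proof the constants $C$ do not depend on $N$ or $b$.

\smallskip\noindent\emph{Step 1. Two partitions of unity.}
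Put $q=4^{d+1}$ and number the cosets of $4\ZZ^{d+1}$ in $\ZZ^{d+1}$ by $1,\dots,q$. We call the number $c(j)$ of the coset of $j$ its \emph{colour}. Choose non-negative functions $\omega\in C_c^\infty((-1,1)^{d+1})$ and $\psi\in C_c^\infty((-3,3)^{d+1})$ such that
\[
	\sum_{j\in\ZZ^{d+1}}\omega(\cdot-j)=1,\qquad
	\sum_{j\in4\ZZ^{d+1}}\psi(\cdot-j)=1,\qquad
	\psi=1\ \text{ on }[-1,1]^{d+1}.
\]
For $\theta\in\Sigma$ set $\omega_j(\theta)=\omega(\theta/r-j)$ and $\psi_j(\theta)=\psi(\theta/r-j)$. Let
\[
	Q_j\ =\ \{\theta\in\Sigma:\ \theta/r-j\in[-1,1]^{d+1}\},
\]
and let $J$ be the finite set of $j$ with $\psi_j\not\equiv0$. The functions $\psi_j$ of any one colour form a partition of unity on $\Sigma$. On $Q_j$ we have $\psi_j=1$, and all other $\psi_{j'}$ of the same colour vanish. Finally, fix a smooth non-decreasing function $\chi:\RR\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$.

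\smallskip\noindent\emph{Step 2. The metric.}
For $t\in[0,\delta]$ put
\[
	\Phi(\theta,t)\ =\ \sum_{j\in J}\omega_j(\theta)\,\chi\big(qt/\delta-c(j)+1\big).
\]
Then $0\le\Phi\le1$, with $\Phi=0$ near $t=0$ and $\Phi=1$ near $t=\delta$. On the slab $\Sigma\times[k\delta,(k+1)\delta]$, $0\le k<N$, define
\[
	G_b\ =\ h_{b,k\delta}+\Phi(\theta,t-k\delta)\,\big(h_{b,(k+1)\delta}-h_{b,k\delta}\big).
\]
These pieces form a smooth metric that satisfies (1). It is a pointwise convex combination of the given metrics. So it is uniformly equivalent to $d\theta^2+dt^2$, which gives (2).

To estimate the curvature, translate the slab to $\Sigma\times[0,\delta]$ and consider the \emph{boxes}
\[
	Z_j\ =\ Q_j\times\Big[\big(c(j)-\tfrac23\big)\frac\delta q,\ \big(c(j)-\tfrac13\big)\frac\delta q\Big].
\]
Each derivative of $\Phi$ costs a factor of at most $C/r$ in the direction of $\Sigma$, and at most $C/\delta$ in the direction of $t$. Outside the boxes $\Phi$ is locally independent of $t$. The difference $h_{b,(k+1)\delta}-h_{b,k\delta}$ has $C^2$-norm at most $C\delta$. It follows that the first derivatives of $G_b$ are bounded. Moreover, the $2$-jet of $G_b-h_{b,k\delta}$ is bounded by $C/\delta$ everywhere, and by $C\delta/r^2$ outside the boxes. Since $h_{b,k\delta}$ is flat,
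\begin{equation}\label{E:curvbound}
	|\Rm_{G_b}|\le\frac C\delta\ \ \text{ on }\bigcup_jZ_j,\qquad
	|\Rm_{G_b}|\le\frac{C\delta}{r^2}\ \ \text{ elsewhere}.
\end{equation}
The curvature vanishes near $t=0$ and $t=\delta$.

\smallskip\noindent\emph{Step 3. The leaves in one slab.}
Let $j_1$ be the first coordinate of $j$, and put $w(j)=j_1+7c(j)$. Enumerate $J=\{j^1,\dots,j^L\}$ so that $w(j^l)$ is non-decreasing in $l$. For $y\in[0,L]$ set
\[
	\sigma_{j^l}(y)=\chi(y-l+1),\qquad
	a_c(\theta,y)=\sum_{c(j)=c}\sigma_j(y)\psi_j(\theta),\qquad
	v(\theta,y)=\frac\delta q\sum_{c=1}^qa_c(\theta,y).
\]
The functions $\sigma_j$ pass from $0$ to $1$ one after another. Hence $v$ is non-decreasing in $y$, equals $0$ near $y=0$, and equals $\delta$ near $y=L$. For large $N$ we have $|d_\theta v|\le C\delta/r\le1$. Fix $y$.

We claim that the graph of $v(\cdot,y)$ meets at most one box. Suppose $a_c(\theta,y)>0$, so that $\sigma_j(y)\psi_j(\theta)>0$ for some $j$ of colour $c$. If $c(j')<c$ and $\psi_{j'}(\theta)>0$, then $j_1'<j_1+6$. Thus $w(j')<w(j)$, and so $\sigma_{j'}(y)=1$. This shows that $a_{c'}(\theta,y)=1$ for all $c'<c$. Consequently,
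\[
	(c-1)\frac\delta q<v(\theta,y)<c\,\frac\delta q
	\quad\Longrightarrow\quad 0<a_c(\theta,y)<1 .
\]
On $Q_j$ we have $a_{c(j)}=\sigma_j(y)$. So if the graph meets $Z_j$, then $0<\sigma_j(y)<1$. This holds for at most one $j$, which proves the claim.

Next let $y\in[l-1,l]$ and $w_0=w(j^l)$. If $\theta_1/r<w_0-7q-3$, then every $j$ with $\psi_j(\theta)>0$ has $w(j)<w_0$, so $v(\theta,y)=\delta$. If $\theta_1/r>w_0+3$, then every such $j$ has $w(j)>w_0$, so $v(\theta,y)=0$. Hence the set $\{0<v(\cdot,y)<\delta\}$ lies in a zone of $\Sigma$ on which $\theta_1$ varies by at most $Cr$. Since $d\ge2$, this zone has measure at most $Cr$. Each $Q_j$ has measure at most $Cr^d$. Now \eqref{E:curvbound} gives
\[
	\big\|\,|\Rm_{G_b}|(\cdot,v(\cdot,y))\big\|_{L^p(\Sigma)}
	\ \le\ C\Big(\frac{r^{d/p}}\delta+\frac{\delta\,r^{1/p}}{r^2}\Big)
	\ =\ C\big(r^{d/p-\kappa}+r^{\kappa-2+1/p}\big).
\]
By \eqref{E:kappa}, we can choose $N$ so that the right-hand side is at most $\eps/2$.

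\smallskip\noindent\emph{Step 4. The function $U$.}
For $\tau\in[k\delta,(k+1)\delta]$ put $U_0(\theta,\tau)=k\delta+v\big(\theta,L(\tau-k\delta)/\delta\big)$. Outside $[0,1]$, extend $U_0$ smoothly by a non-decreasing function of $\tau$ alone that equals $\tau$ outside $[-\frac12,\frac32]$. Then $U_0$ satisfies (4) with $\eps/2$ in place of $\eps$. It also satisfies (3), except that we only know $\p_\tau U_0\ge0$. The function $|\Rm_{G_b}|$ is uniformly continuous on $D\times\Sigma\times\RR$. Therefore $U=(1-\eta)U_0+\eta\tau$ satisfies (3) and (4) for small $\eta>0$.
\end{proof}

\begin{theorem}\label{T:foliation}
For every $\eps>0$ there are a metric $G$ on $S^3$ and a foliation of the complement of two points by two-spheres $\Sigma_\tau$ such that $\int_{\Sigma_\tau}|\Rm_G|\,dA_G<\eps$ for all $\tau$.
\end{theorem}

\begin{proof}
Write $S^3=\RR^3\cup\{\infty\}$ and use the coordinates $x=e^t\theta$. Let $\phi(x)=x$ for $t<\frac13$ and $\phi(x)=-x/|x|^2$ for $t>\frac23$. Both maps preserve orientation, and the flat metric induced by $\phi$ extends smoothly over $0$ and $\infty$. By Smale's theorem \cite{Smale}, any two immersions $S^2\to\RR^3$ are regularly homotopic. So there are immersions $\iota_s$, $s\in[0,1]$, that agree with $\phi(\cdot,s)$ near $s=0$ and $s=1$. Apply Lemma~\ref{L:thicken} and Proposition~\ref{P:patch} with $D$ a point, and extend the resulting metric by the flat metrics on the two remaining balls. Let $\Sigma_\tau$ be the graph of $U(\cdot,\tau)$. Where the curvature does not vanish, properties (2) and (3) bound the area element of $\Sigma_\tau$ by $2C_0\,d\theta$. By (4) and H\"older's inequality, the integral is at most a fixed multiple of $\eps$.
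\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We first prove the theorem for fibre metrics. We reduce to the situation of Section~\ref{S:patching} (Lemma~\ref{L:charts}) and obtain a fibre metric $G$ whose curvature lies in finitely many annuli. We then stretch these annuli into long necks and find the larger metric in the conformal class of $\hat g$ (Proposition~\ref{P:fibre}). At the end we pass to the total space. Throughout, $d=m-1$, $k=\dim B$, and $E$ carries a fixed Euclidean metric.

\subsection{Two results on immersions}\label{SS:hprinciples}
We use the following theorems.

\smallskip
\noindent(a) \emph{Fibred wrinkling} \cite[Theorem~1.5B]{EMw}, in the equidimensional case. If $V\cong\pi^*E$, then there are a map $\phi:M\to E$ over $B$ and finitely many disjoint open sets $O_\alpha\subset M$ with the following properties. Each $O_\alpha$ is identified, in a fibre-preserving way, with a neighbourhood of the closed unit ball in $\RR^k\times\RR^m$. Outside these unit balls $\phi$ is a fibrewise immersion. On $O_\alpha$, in suitable fibred coordinates on the target, it is the standard wrinkle
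\[
	(y,z)\ \longmapsto\ \big(y,\ z^3+3(|y|^2-1)z\big),\qquad y\in\RR^k\times\RR^{m-1},\quad z\in\RR .
\]

\noindent(b) \emph{The parametric Smale--Hirsch theorem} \cite{Hirsch,EM}. Consider a family of bundle monomorphisms $T\Sigma\to T\RR^{d+1}$ parametrized by $P=D\times[0,1]$. Suppose that near $\p P$ they are the differentials of immersions. Then there is a smooth family of immersions $\Sigma\to\RR^{d+1}$, parametrized by $P$, that agrees with the given immersions near $\p P$.

\smallskip
Let $K\subset\RR^m$ be the closed ball of radius $e^3$. We use the polar coordinates $x=e^t\theta$ on $K\setminus\{0\}$.

\begin{lemma}\label{L:charts}
There are finitely many closed $k$-discs $D_\alpha\subset\Int\widehat D_\alpha\subset\widehat D_\alpha\subset B$ and embeddings $\widehat D_\alpha\times K\hookrightarrow M$ over $B$ with disjoint images, together with
\begin{enumerate}
\item a flat fibre metric $h$ on the complement in $M$ of a compact subset of $\bigcup_\alpha\Int D_\alpha\times\{1<|x|<e\}$;
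\item for each $\alpha$, a family of flat collars $h^\alpha_{b,s}$, $(b,s)\in D_\alpha\times[0,1]$, that agrees with $h$ for $(b,s)$ near the boundary of $D_\alpha\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\phi$ and $O_\alpha$ as in (a). Fix $\alpha$ and choose $\eta>0$ so that $O_\alpha$ contains the closed ball of radius $1+4\eta$. In the fibrewise Jacobian matrix of the wrinkle, replace the entry $3(z^2+|y|^2-1)$ by a positive function that agrees with it outside the ball of radius $1+\eta$. This gives a fibrewise isomorphism $\Psi$ that equals the fibrewise differential $d\phi$ outside that ball.

Write points of $O_\alpha$ as $(b,x)\in\RR^k\times\RR^m$. Let $D_\alpha=\{|b|\le1+2\eta\}$ and $\widehat D_\alpha=\{|b|\le1+3\eta\}$, and trivialize $E$ isometrically over $\widehat D_\alpha$. We may assume that $\Psi=d\phi$ also near $\widehat D_\alpha\times\{0\}$. Indeed, add to $\phi$ the map $\big(\Psi(b,0)-d\phi(b,0)\big)x$, multiplied by a cut-off function of $x$ that equals $1$ near $0$ and has small support. Then $\Psi=d\phi$ at $x=0$, and we can interpolate linearly between $\Psi$ and $d\phi$ in a still smaller neighbourhood of $x=0$.

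The set where $\Psi\ne d\phi$ now has compact closure in the open ball of radius $1+2\eta$, and this closure avoids $x=0$. For $b\in\widehat D_\alpha$, the fibre of the closed ball of radius $1+4\eta$ is a closed $m$-ball. Identify it with $K$ by a dilation followed by a fixed radial diffeomorphism. We can choose the latter so that this closure lies in $\Int D_\alpha\times\{1<|x|<e\}$. Do this for every $\alpha$. Outside these compact sets $\phi$ is a fibrewise immersion, and we let $h$ be the pull-back of the metrics of the spaces $E_b$.

Restrict $\Psi$ to the spheres $\{b\}\times\{|x|=e^s\}$, $(b,s)\in D_\alpha\times[0,1]$. By (b) we obtain immersions $\iota_{b,s}$ that agree with the restrictions of $\phi$ near the boundary of the parameter set. The determinant of $\Psi$ has constant sign. So Lemma~\ref{L:thicken} gives the collars.
\end{proof}

\subsection{The smaller metric}\label{SS:smaller}
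From now on $c$ and $C$ denote positive constants that depend only on $\hat g$ and on the data of Lemma~\ref{L:charts}. In particular, they do not depend on the parameters $\eps$, $T$ and $A$ below. We write $f_1\asymp f_2$ if $cf_2\le f_1\le Cf_2$.

Let $\eps\in(0,1)$. Apply Proposition~\ref{P:patch} to each family $h^\alpha_{b,s}$, obtaining metrics $G^\alpha_b$ and functions $U_\alpha$. Define a fibre metric $G$ on $M$ to be $G_b^\alpha$ on $D_\alpha\times\{1\le|x|\le e\}$ and $h$ elsewhere. It is smooth by Proposition~\ref{P:patch}(1).

We now stretch the annuli. Choose functions $\lambda_\alpha,\lambda'_\alpha:B\to[0,1]$ supported in $\Int\widehat D_\alpha$, with $\lambda_\alpha=1$ on $D_\alpha$ and $\lambda'_\alpha=1$ on $\supp\lambda_\alpha$. Choose a smooth non-increasing function $\zeta$ that equals $1$ on $(-\infty,-1]$, equals $0$ on $[2,\infty)$, and has $\zeta'<0$ on $[-\frac12,\frac32]$. For $T>0$ put $T_\alpha(b)=T\lambda'_\alpha(b)$. The equation
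\[
	s\ =\ \tau-T_\alpha(b)\,\zeta(\tau)
\]
defines $\tau$ as a smooth function of $(b,s)$, with $0<\p_s\tau\le1$. On $\widehat D_\alpha\times K$ define
\begin{equation}\label{E:f}
	f(b,e^s\theta)=(b,e^t\theta),\qquad
	t=\big(1-\lambda_\alpha(b)\big)\tau+\lambda_\alpha(b)\,U_\alpha(\theta,\tau).
\end{equation}
This map is the identity for $s\ge2$ and for $b$ near $\p\widehat D_\alpha$. For $s\le-1-T_\alpha(b)$ it is the dilation by $e^{T_\alpha(b)}$. Since $\p_st>0$, it extends by the identity to a fibre-preserving diffeomorphism $f$ of $M$.

If $\lambda_\alpha(b)\ne0$ and $\tau\in[-\frac12,\frac32]$, then $\p_s\tau\le(1+cT)^{-1}$. In all other cases $t=\tau$. We can therefore fix $T$, depending on $\eps$, so large that
\begin{equation}\label{E:dt}
	0<\p_st\le1,\qquad|d_\theta t|\le1 .
\end{equation}
Set
\[
	g_0^V\ =\ f^*G,\qquad W\ =\ |\Rm_{g_0^V}|\ =\ |\Rm_G|\circ f .
\]
The function $W$ is supported in $\bigcup_\alpha D_\alpha\times\{e^{-1-T}\le|x|\le e^2\}$. By Proposition~\ref{P:patch}(4), in each of these charts
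\begin{equation}\label{E:Wsmall}
	\big\|W(b,e^s\,\cdot)\big\|_{L^p(\Sigma)}\ \le\ \eps
	\qquad\text{for all }b\in D_\alpha\text{ and all }s .
\end{equation}

\subsection{The weight}\label{SS:weight}
Let $\dist$ denote the $\hat g$-distance in a fibre, and let $o_\alpha(b)\in M_b$ be the centre of $\{b\}\times K$. On $M_b$ define
\[
	\rho\ =\ \min\Big\{1,\ \min_{\alpha:\ b\in\widehat D_\alpha}\big(\dist(\cdot,o_\alpha(b))+e^{-T_\alpha(b)}\big)\Big\}.
\]
This function is $1$-Lipschitz on each fibre. It is continuous on $M$, because $T_\alpha=0$ near $\p\widehat D_\alpha$. Choose a smooth function $\mu$ on $M$ with $1\le\mu\rho\le2$. Then
\begin{equation}\label{E:mu}
	\mu\asymp\big(|x|+e^{-T_\alpha(b)}\big)^{-1}\ \text{ on }\widehat D_\alpha\times K,
	\qquad\mu\asymp1\ \text{ outside these charts}.
\end{equation}

\begin{lemma}\label{L:lipschitz}
We have $g_0^V\le C\mu^2\,\hat g$.
\end{lemma}

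\begin{proof}
Outside the charts $g_0^V=h$, and the claim is clear. For $-1-T_\alpha(b)\le s\le3$ we have $t\in[-1,3]$. There Proposition~\ref{P:patch}(2) and \eqref{E:dt} give
\[
	g_0^V\ \le\ C\,(ds^2+d\theta^2)\ =\ C\,|x|^{-2}|dx|^2 .
\]
For smaller $s$, the map $f$ is a dilation into $\{|x|\le e^{-1}\}$, where $G=h$. Hence $g_0^V\le Ce^{2T_\alpha(b)}|dx|^2$. In both cases the claim follows from \eqref{E:mu}.
\end{proof}

\subsection{The conformal Laplacian}\label{SS:green}
Put $\gamma=(m-2)/2$, and let
\[
	\mathcal L\ =\ -\frac{4(m-1)}{m-2}\,\Delta_{\hat g}+\Sc_{\hat g}
\]
act along the fibres. By Assumption~\ref{A:2} it is invertible. Denote its inverse by $\GG$. The fibres are closed and connected and $B$ is compact. So the integral kernel of $\GG$ is positive and satisfies the standard estimate $\GG(x,y)\asymp\dist(x,y)^{2-m}$, uniformly in $b$.

\begin{lemma}\label{L:green}
We have
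\begin{equation}\label{E:green}
	\GG(\mu^{\gamma+2})\ \asymp\ \mu^\gamma,\qquad
	\GG(W\mu^{\gamma+2})\ \le\ C\eps\,\mu^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We work in one fibre. On the ball of radius $\rho(x)/2$ about $x$ we have $\mu\asymp\mu(x)$. Integration over this ball gives $\GG(\mu^{\gamma+2})(x)\ge c\mu(x)^\gamma$.

For the upper bound, note that $\mu^{\gamma+2}$ is at most $C$ plus a bounded number of terms of the form $C(\dist(\cdot,o)+a)^{-\gamma-2}$. Here $o=o_\alpha(b)$ and $a=e^{-T_\alpha(b)}$. Put $R=\dist(x,o)+a$. Then
\[
	\int\dist(x,y)^{2-m}\big(\dist(y,o)+a\big)^{-\gamma-2}\,dy\ \le\ CR^{-\gamma}\ \le\ C\mu(x)^\gamma .
\]
To see this, integrate separately over $\{\dist(x,y)\le R/2\}$, over the rest of $\{\dist(y,o)\le2R\}$, and over $\{\dist(y,o)>2R\}$, and use $0<\gamma<m-2$. This proves the first estimate in \eqref{E:green}.

For the second, it is enough to bound the contribution of one chart with $b\in D_\alpha$. Write its points as $y=e^s\theta$. On the support of $W$ we have $\mu(y)\asymp e^{-s}$, and $dy\asymp e^{ms}\,ds\,d\theta$. Since $m-\gamma-2=\gamma$, we have to estimate
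\[
	I(x)\ =\ \int_{-1-T}^2e^{\gamma s}\int_\Sigma\dist(x,e^s\theta)^{-2\gamma}\,W(e^s\theta)\,d\theta\,ds .
\]
If $x$ lies outside the chart, then $\dist(x,y)\ge c$, and \eqref{E:Wsmall} gives $I(x)\le C\eps$. Inside the chart $\dist(x,y)\asymp|x-y|$. If $|x|\le e^{-2-T}$, then $|x-y|\ge ce^s$, and so $I(x)\le C\eps\,e^{\gamma T}$.

It remains to consider $x=e^{s_0}\theta_0$ with $s_0>-2-T$. Put $\ell=\min\{1,|s-s_0|\}$. The identity $|x-y|^2=(e^s-e^{s_0})^2+e^{s+s_0}|\theta-\theta_0|^2$ gives
\[
	|x-y|\ \ge\ c\,e^{\max\{s,s_0\}}\big(\ell+|\theta-\theta_0|\big).
\]
Let $p'$ be the exponent conjugate to $p$. We have $2\gamma=d-1$, and $(d-1)p'>d$ because $p<d$. Hence
\[
	\big\|(\ell+|\cdot-\theta_0|)^{-2\gamma}\big\|_{L^{p'}(\Sigma)}
	\ \le\ C\,\ell^{\,d/p'-(d-1)}\ =\ C\,\ell^{\,1-d/p}.
\]
H\"older's inequality and \eqref{E:Wsmall} now yield
\[
	I(x)\ \le\ C\eps\,e^{-\gamma s_0}\int_\RR e^{-\gamma|s-s_0|}\,\ell^{\,1-d/p}\,ds\ \le\ C\eps\,|x|^{-\gamma}.
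\]
The last integral converges because $p>d/2$. By \eqref{E:mu}, in all three cases $I(x)\le C\eps\,\mu(x)^\gamma$.
\end{proof}

\begin{proposition}\label{P:fibre}
For every $A>0$ there are fibre metrics $g^V\ge g_0^V$ with $\Sc_{g^V}>A\,|\Rm_{g_0^V}|$.
\end{proposition}

\begin{proof}
Let $A'>0$. Choose a smooth function $\widetilde W$ on $M$ with $W\le\widetilde W\le W+\eps$. Give the continuous functions on a fibre the norm $\sup|u|/\mu^\gamma$. By Lemma~\ref{L:green}, the positivity preserving operator
\[
	\mathcal Ku\ =\ A'\,\GG(\widetilde W\mu^2u)
\]
has norm at most $CA'\eps$. The constant does not depend on $\eps$. We can therefore carry out the construction of \S\ref{SS:smaller} with $\eps$ so small that $\|\mathcal K\|\le\frac12$ on every fibre. Then $u=\sum_{i\ge0}\mathcal K^i\GG(\mu^{\gamma+2})$ is the unique solution of
\[
	\mathcal Lu\ =\ A'\,\widetilde W\mu^2u+\mu^{\gamma+2}.
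\]
By Lemma~\ref{L:green}, $u\asymp\mu^\gamma$. The elliptic operators $\mathcal L-A'\widetilde W\mu^2$ are invertible and depend smoothly on $b$, so $u$ is smooth on $M$.

The fibre metric $\tilde g=u^{2/\gamma}\hat g$ satisfies $\tilde g\ge c\mu^2\hat g$, and its scalar curvature is
\[
	\Sc_{\tilde g}\ =\ u^{-1-2/\gamma}\,\mathcal Lu\ >\ A'\,W\mu^2u^{-2/\gamma}\ \ge\ cA'\,W .
\]
By Lemma~\ref{L:lipschitz} there is a constant $C_1$, independent of $A'$, such that $g^V=C_1\tilde g\ge g_0^V$. Then $\Sc_{g^V}>(cA'/C_1)\,|\Rm_{g_0^V}|$. Take $A'=C_1A/c$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:end}
Let $g^V$ and $g_0^V$ be as in Proposition~\ref{P:fibre}. If $B$ is a point, we are done. Otherwise choose a splitting $TM=V\oplus\pi^*TB$ and a metric $g_B$ on $B$. For $\Lambda>0$ put
\[
	g\ =\ g^V\oplus\Lambda^2\pi^*g_B,\qquad g_0\ =\ g_0^V\oplus\Lambda^2\pi^*g_B .
\]
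Then $g\ge g_0$. In a local trivialization near a fibre, rescale the coordinates on $B$ by $\Lambda$. As $\Lambda\to\infty$, each of the two metrics converges in $C^2$ to the product of its restriction to that fibre with a Euclidean metric, uniformly in the fibre chosen. Hence $\Sc_g\to\Sc_{g^V}$ and $|\Rm_{g_0}|\to|\Rm_{g_0^V}|$ uniformly on $M$. Since $M$ is compact, \eqref{E:domination} holds for large $\Lambda$.\hfill$\square$

\end{document}
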